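\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Noise recovery and autoregressive representations\\ without the minimum phase condition}
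\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the noise of a causal linear process is a measurable function of the past of the process or, equivalently, when the process has a possibly non-linear AR($\infty$) representation in terms of its noise. For a univariate process whose i.i.d.\ noise has a logarithmic moment, this happens if and only if the filter is minimum phase or the differential entropy of the noise is $-\infty$. In the multivariate case the law of the noise singles out a subspace of directions of finite entropy, and the criterion is that the filter be minimum phase on this subspace. We also give an exact formula for the rate at which information about the noise is delayed and, under finite variance, we identify all linear functionals of the noise that can be recovered. The filter need not be rational or summable.
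\\[1ex]
{\footnotesize \textit{AMS 2020 subject classifications:} 60G10; 60G25; 62M10; 94A17; 60G51
\\[1ex]
\textit{Keywords:} linear processes; noise recovery; invertibility; non-linear prediction; differential entropy; inner functions; ARMA processes; MCARMA processes}
\end{abstract}

\section{Introduction and main ideas}

Causal ARMA processes, their fractionally integrated versions and their multivariate counterparts are all of the form
\begin{align}\label{MA}
X_t=\sum_{k=0}^\infty \Psi_k\eps_{t-k},\qquad t\in\ZZ,
\end{align}
where the noise $(\eps_t)_{t\in\ZZ}$ is i.i.d. To recover the noise from observations, or to predict future values, one wants to turn \eqref{MA} into an AR($\infty$) representation
\begin{align}\label{AR}
X_t=\phi(X_{t-1},X_{t-2},\dots)+\Psi_0\eps_t,\qquad t\in\ZZ.
\end{align}
In the classical theory $\phi$ is linear, and the condition is that $\Psi(z)=\sum_k\Psi_kz^k$ be \emph{minimum phase} (outer), see \cite{BD,Rozanov}. For an ARMA process this means that the moving average polynomial has no zeros in the open unit disc. Basse-O'Connor, Nielsen, Pedersen and Rohde \cite{BNPR} obtained continuous time versions of \eqref{AR} for multivariate CARMA (MCARMA) processes, and deduced formulas for noise recovery and prediction. They take over the minimum phase hypothesis from discrete time \cite[Remark~4.9]{BNPR}, and the same type of hypothesis appears in \cite{BL,BS,FF}. In econometrics the noise is called fundamental when the hypothesis holds, and models in which it fails are of much interest \cite{GMR}.

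For Gaussian noise the minimum phase condition is necessary, since conditional expectations are linear. For other noises it need not be. To see why, let $X_t=\eps_t-\theta\eps_{t-1}$ with $|\theta|>1$. The formal AR($\infty$) series diverges, and its partial sums are
\begin{align*}
\sum_{j=0}^{k-1}\theta^jX_{-j}=\eps_0-\theta^k\eps_{-k}.
\end{align*}
If the noise has an atom at zero, then $\eps_0$ is the only value that these sums take with positive frequency. Hence the past of the process determines $\eps_0$. This raises the question of what the true condition for \eqref{AR} is.

We answer this question. In the univariate case (Corollary~\ref{univariate}),
\begin{align}\label{criterion}
\text{\eqref{AR} holds for a measurable }\phi\quad\Longleftrightarrow\quad \Psi\text{ is minimum phase or }h(\eps_0)=-\infty,
\end{align}
where $h$ is differential entropy, taken to be $-\infty$ for laws that are not absolutely continuous. So an arbitrarily small singular component in the noise makes every filter invertible, and so does a density outside $L\log L$. For all other noises, non-linear methods invert no more filters than linear ones. In the multivariate case, the law of $\eps_0$ determines a subspace $E$ of directions of finite entropy, and only the restriction of $\Psi$ to $E$ matters (Theorem~\ref{main}).

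The closest earlier work known to us is that of Kanter \cite{Kanter} and of Shepp, Slepian and Wyner \cite{SSW}; see also \cite{Rosenblatt}. They bound the non-linear prediction error of a univariate moving average from below in terms of the law of the noise, and \cite{SSW} computes best predictors in specific MA(1) models. The bound in \cite{SSW} rests on the entropy gain of a linear filter, which goes back to Shannon. In the univariate case, the implication from left to right in \eqref{criterion} is essentially a consequence of that circle of ideas. Derpich, M\"uller and \O stergaard \cite{DMO} study the entropy gain of a rational filter with a random initial state, and compute it for a class of inputs of finite entropy. Geiger and Kubin \cite{GK} observe that a rational filter with countable alphabets loses no information, whatever its phase. The main new points here are that $h(\eps_0)=-\infty$ always suffices, and the multivariate criterion.

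The proof is built around the mutual information
\begin{align}\label{Jintro}
J(X)=I(X_0;\eps_{-1},\eps_{-2},\dots\mid X_{-1},X_{-2},\dots),
\end{align}
which measures how much a new observation reveals about old noise. It vanishes exactly when \eqref{AR} holds. There are three steps.
\begin{enumerate}[(1)]
\item We show that $J$ does not change if we also observe the noise through a memoryless channel of finite information. This is an information balance in the spirit of \cite{MN}. Gaussian channels give an upper bound on $J$, analogous to Ruelle's inequality \cite{Ruelle}.
\item We use independent copies of the noise as a channel and apply the central limit theorem. This shows that the upper bound is attained. Passing to many-fold convolutions is a device we borrow from Hochman \cite{Hochman}.
\item Equality forces the unrecovered part of the noise to be smooth at all small scales. An inequality for Fisher information then shows that the noise has finite entropy in the corresponding directions. This step is inspired by Varj\'u's theorem that the missing entropy of a convolution is roughly the product of the missing entropies of its factors \cite{Varju}. We need a version without logarithmic losses.
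\end{enumerate}

Section~\ref{notation} fixes the notation, and Section~\ref{results} states the main results. Section~\ref{examples} describes the subspace $E$, specializes to ARMA processes and returns to the MCARMA processes of \cite{BNPR}. All proofs are in Section~\ref{proofs}.

\section{Notation}\label{notation}

All random elements take values in standard Borel spaces, and all $\sigma$-algebras are completed. For a process $(Y_t)$ we put $\FF^Y_t=\sigma(Y_s:s\le t)$ and $\FF^Y_\infty=\bigvee_t\FF^Y_t$, and we write $Y_{[i,j]}=(Y_i,\dots,Y_j)$. The differential entropy of a random vector with density $f$ is $h=-\int f\log f$, and $h=-\infty$ if there is no density.

The conditional mutual information $I(\xi;\zeta\mid\HH)\in[0,\infty]$ is the expected relative entropy of the conditional law of $(\xi,\zeta)$ given $\HH$ with respect to the product of its marginals. Random elements and the $\sigma$-algebras they generate are used interchangeably. We use the following standard facts, see \cite{Pinsker,Wyner} and, for (I4), \cite[Lemma~1.4.3]{DE}.
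\begin{enumerate}[({I}1)]
\item $I(\xi;\zeta\mid\HH)$ is symmetric in $\xi$ and $\zeta$, and it is a non-decreasing function of $\sigma(\zeta)\vee\HH$ for fixed $\HH$. It vanishes if and only if $\xi$ and $\zeta$ are conditionally independent given $\HH$.
\item The chain rule $I(\xi;\zeta,\zeta'\mid\HH)=I(\xi;\zeta\mid\HH)+I(\xi;\zeta'\mid\zeta,\HH)$ holds.
\item If $\mathcal A_\ell$ increases to $\mathcal A$, then $I(\xi;\mathcal A_\ell\mid\HH)$ increases to $I(\xi;\mathcal A\mid\HH)$.
\item Mutual information is lower semicontinuous under weak convergence of the joint law. By Fatou's lemma, the same holds given a fixed $\HH$ if the conditional laws converge weakly almost surely.
\end{enumerate}
By (I1) and (I2), if $\zeta'$ and $\xi$ are conditionally independent given $(\zeta,\HH)$, then
\begin{align}\label{drop}
I(\xi;\zeta\mid\zeta',\HH)\le I(\xi;\zeta,\zeta'\mid\HH)=I(\xi;\zeta\mid\HH).
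\end{align}

Let $H_m$ be the real Hilbert space of power series $a(z)=\sum_{k\ge0}a_kz^k$ whose coefficients are row vectors in $\RR^m$, with $\|a\|^2=\sum_k|a_k|^2<\infty$. We write $a(B)\eps_t=\sum_ka_k\eps_{t-k}$, and use the same notation for matrices of power series. If the rows of $\Phi$ belong to $H_m$, then $[\Phi]$ denotes the closed linear span of the rows of $z^k\Phi(z)$, $k\ge0$. A non-zero function in a Hardy space $H^p$ of the disc, $p>0$, is the product of an inner and an outer function. A family of such functions has a greatest common inner divisor, which is unique up to a unimodular constant. We refer to \cite{Duren,Hoffman} for these facts.

\section{Invertibility of linear processes}\label{results}

Let $(\eps_t)_{t\in\ZZ}$ be i.i.d.\ in $\RR^m$, and let $\Psi_0,\Psi_1,\dots$ be real $n\times m$ matrices. Throughout this section we assume the following.
\begin{enumerate}[(A)]
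\item $\EE[\log^+|\eps_0|]<\infty$, $\sum_k\|\Psi_k\|^2<\infty$, $\Psi_0$ has rank $m$, and the series \eqref{MA} converges almost surely.
\end{enumerate}
The convergence is automatic for causal ARMA filters, and for all square summable filters when the noise is centered and square integrable. If $m=n=1$, the rank condition only fixes the origin of time.

With $N$ a standard normal variable independent of $\eps_0$, we define the set of \emph{directions of finite entropy} by
\begin{align}\label{defE}
E=\{v\in\RR^m: I(N;\eps_0+Nv)<\infty\}.
\end{align}
This is a linear subspace, and $E=\RR^m$ if and only if $h(\eps_0)>-\infty$ (Proposition~\ref{propE}). Let $d=\dim E$, and let $T$ be an $m\times d$ matrix whose columns form an orthonormal basis of $E$. The $d\times d$ minors of $\Psi(z)T$ belong to $H^{2/d}$, and we let $\vartheta$ be their greatest common inner divisor. If $d=0$, we put $\vartheta=1$. Note that $0<|\vartheta(0)|\le1$, with $|\vartheta(0)|=1$ exactly when $\vartheta$ is constant.

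\begin{theorem}\label{main}
Under \textup{(A)}, the information \eqref{Jintro} is given by
\begin{align}\label{formula}
J(X)=-\log|\vartheta(0)|,
\end{align}
and the following statements are equivalent:
\begin{enumerate}[(i)]
\item $\FF^X_t=\FF^\eps_t$ for all $t\in\ZZ$.
\item There is a measurable function $\phi$ such that \eqref{AR} holds almost surely.
\item The filter is minimum phase on $E$, that is, $\vartheta$ is constant.
\end{enumerate}
\end{theorem}

When these statements hold, we say that $(X_t)$ is \emph{invertible}. In one dimension there are only two possibilities for $E$.

\begin{corollary}\label{univariate}
Let $m=n=1$. If $h(\eps_0)=-\infty$, then $(X_t)$ is invertible. If $h(\eps_0)>-\infty$, then
\begin{align*}
J(X)=\frac1{2\pi}\int_{-\pi}^\pi\log|\Psi(e^{iy})|\,dy-\log|\Psi_0|,
\end{align*}
and $(X_t)$ is invertible if and only if $\Psi$ is outer.
\end{corollary}

The second main result describes what can be recovered when the whole noise cannot.

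\begin{theorem}\label{structure}
Suppose in addition that $\eps_0$ is centered and square integrable, and let $a\in H_m$. Then $a(B)\eps_t$ is $\FF^X_t$-measurable if and only if $aT\in[\Psi T]$. In particular, $u^T\eps_t$ is $\FF^X_t$-measurable for every $u$ orthogonal to $E$, whatever the filter.
\end{theorem}

Thus the recoverable linear functionals are the same as if the noise were Gaussian on $E$ and zero on $E^\perp$. For prediction we obtain the following.

\begin{corollary}\label{prediction}
Suppose that $\eps_0$ is centered with covariance matrix $\Sigma$. Then
\begin{align*}
\EE[\Cov(X_0\mid\FF^X_{-1})]\ge\Psi_0\Sigma\Psi_0^T,
\end{align*}
with equality if and only if $\vartheta$ is constant. In that case, for $s<t$,
\begin{align*}
\EE[X_t\mid\FF^X_s]=\sum_{k\ge t-s}\Psi_k\eps_{t-k},
\end{align*}
where the noise is obtained from the observations through \eqref{AR}.
\end{corollary}

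\begin{remark}
If $m=n=1$ and $h(\eps_0)=-\infty$, the best one-step predictor has mean square error $\Sigma\Psi_0^2$. The best linear one has error $\Sigma\exp\{\pi^{-1}\int_{-\pi}^\pi\log|\Psi(e^{iy})|\,dy\}$, which is strictly larger unless $\Psi$ is outer. The function $\phi$ may depend on the law of the noise. It is the limit of the best predictors based on a finite past, and our proof gives no rate for this convergence.
\end{remark}

\section{Examples and further results}\label{examples}

\subsection{Directions of finite entropy}

\begin{proposition}\label{propE}
Suppose that $\EE[\log^+|\eps_0|]<\infty$. Then $E$ is a linear subspace, and $E=\RR^m$ if and only if $h(\eps_0)>-\infty$. If the coordinates of $\eps_0$ are independent, then $E$ is spanned by the canonical basis vectors $e_j$ for which $h(\eps_0^j)>-\infty$.
\end{proposition}

\begin{example}
The dividing line is not absolute continuity. Let $\eps_0$ have density proportional to $x^{-1}(\log(1/x))^{-\beta}$ on $(0,1/2)$, where $\beta>1$. Then $h(\eps_0)=-\infty$ exactly when $\beta\le2$. Hence $X_t=\eps_t-2\eps_{t-1}$ is invertible for $\beta\le2$ and not for $\beta>2$.
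\end{example}

\begin{example}
The subspace $E$ cannot be read off from the entropies of the projections $u^T\eps_0$. If $\eps_0$ is uniform on the unit circle in $\RR^2$, then all these entropies are finite for $u\ne0$. However, for $v\neq0$ the vector $\eps_0+Nv$ leaves at most two possible values for $N$. So $E=\{0\}$, and every filter satisfying (A) is invertible.
\end{example}

\subsection{Multivariate ARMA processes}

\begin{corollary}\label{ARMA}
Let $P$ and $Q$ be real $m\times m$ matrix polynomials with $P(0)=Q(0)=\Id$ and $\det P(z)\ne0$ for $|z|\le1$. Let $(X_t)$ be the causal stationary solution to $P(B)X_t=Q(B)\eps_t$, where $\EE[\log^+|\eps_0|]<\infty$. Then $(X_t)$ is invertible if and only if
\begin{align}\label{ARMAcondition}
Q(z)v\ne0\quad\text{whenever }|z|<1\text{ and }0\neq v\in E+iE.
\end{align}
\end{corollary}

\begin{example}
The process $X_t=\eps_t+C\eps_{t-1}$ is invertible if and only if $C$ has no eigenvector in $E+iE$ with an eigenvalue of modulus greater than one. Suppose that the coordinates of $\eps_0$ are independent and that one of them has an atom, as is the case for a shock that occurs only in some periods. Then $E$ lies in a coordinate hyperplane. For Lebesgue almost every $C$, the complexification of this hyperplane contains no eigenvector. Hence \emph{all} $m$ shocks can be recovered for almost every $C$, even if the other $m-1$ are Gaussian.
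\end{example}

\subsection{Relations to MCARMA processes}

Consider now the setting of \cite[Section~4.3]{BNPR}. Let $P$ and $Q$ be real monic $n\times n$ matrix polynomials of degrees $p>q$, with $\det P(z)\ne0$ for $\Real z\ge0$. Let $(L_t)_{t\in\RR}$ be a centered square integrable L\'evy process in $\RR^n$, and put
\begin{align*}
X_t=\int_{-\infty}^tg(t-u)\,dL_u,\qquad\text{where}\quad\int_0^\infty e^{-zt}g(t)\,dt=P(z)^{-1}Q(z).
\end{align*}
Write $L=L^c+L^d$ for the decomposition into a Brownian motion and a compensated jump part, and $X=X^c+X^d$ for the corresponding decomposition of $X$. Let $E_c$ be the range of $\Cov(L^c_1)$.

The recovery and prediction formulas of \cite{BNPR} assume that $\det Q(z)\ne0$ for $\Real z\ge0$. The exact condition has the same form as \eqref{ARMAcondition}, with $E_c$ in the role of $E$. Here the proof is elementary, because a continuous record displays the jumps of the noise. We include it for comparison and do not claim that the argument is new.

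\begin{proposition}\label{MCARMA}
We have $\FF^X_t=\sigma(L_t-L_s:s\le t)$ for all $t\in\RR$ if and only if $Q(z)v\ne0$ whenever $\Real z>0$ and $0\ne v\in E_c+iE_c$. With or without this condition, $X^c$ and $X^d$ are adapted to $(\FF^X_t)$, and for $s<t$,
\begin{align*}
\EE[X_t\mid\FF^X_s]=\int_{-\infty}^sg(t-u)\,dL^d_u+\EE[X^c_t\mid\FF^{X^c}_s].
\end{align*}
\end{proposition}

\begin{remark}
Sampling hides the jumps, and then entropy takes over. For the kernel $g=\sum_k\Psi_k\mathbf 1_{[k,k+1)}$, the values of the moving average at integer times are given by \eqref{MA} with $\eps_t=L_t-L_{t-1}$. In the univariate case with $\Psi$ not outer, the past samples therefore determine these increments if $L$ is a centered compound Poisson process, but not if $L$ is a centered gamma process. We do not treat continuous records of moving averages with arbitrary kernels, nor models with more noise coordinates than observed ones.
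\end{remark}

\section{Proofs and auxiliary results}\label{proofs}

We start with four lemmas. The main results are then proved for square integrable noise in the presence of side information, and the side information is finally used to remove the moment assumption.

For a pair $(\eps_0,U_0)$ with $\eps_0$ in $\RR^m$, let $E(\eps\mid U)$ be the set of $v\in\RR^m$ such that $I(N;\eps_0+Nv\mid U_0)<\infty$, where $N$ is standard normal and independent of the pair.

\begin{lemma}\label{subspace}
The set $E(\eps\mid U)$ is a linear subspace. If $G$ is a centered Gaussian vector independent of $(\eps_0,U_0)$, then $I(G;\eps_0+G\mid U_0)<\infty$ if and only if the range of $\Cov(G)$ is contained in $E(\eps\mid U)$.
\end{lemma}

\begin{proof}
Put $c(G)=I(G;\eps_0+G\mid U_0)$. If $G$, $G'$ and $(\eps_0,U_0)$ are independent, the chain rule gives
\begin{align*}
c(G+G')=I(G,G';\eps_0+G+G'\mid U_0)=I(G;\eps_0+G+G'\mid U_0)+c(G').
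\end{align*}
The first term on the right is at most $c(G)$. (This is the submodularity inequality of \cite{KV,Madiman}.) Hence $c(G)$ is non-decreasing and subadditive as a function of $\Cov(G)$. Both claims follow, since the range of a covariance matrix $C$ lies in the span of $v_1,\dots,v_r$ if and only if $C\le k\sum_jv_jv_j^T$ for some integer $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propE}]
Let $G$ be an independent standard Gaussian vector in $\RR^m$, with density $\varphi$. We first show that
\begin{align}\label{smallinfo}
I(\eps_0;\eps_0+\eta G)=h(G+\eps_0/\eta)-h(G)\quad\text{is finite and tends to $0$ as }\eta\to\infty.
\end{align}
Let $f_\delta=(1-\delta)\varphi+\delta f_1$, where $0<\delta<1$ and $f_1$ is the probability density proportional to $(1+|x|)^{-m-1}$. Then $|\log f_\delta(x)|\le C_\delta(1+\log(1+|x|))$. By the non-negativity of relative entropy and dominated convergence,
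\begin{align*}
h(G+\eps_0/\eta)\le-\EE[\log f_\delta(G+\eps_0/\eta)]\longrightarrow-\EE[\log f_\delta(G)]\le h(G)-\log(1-\delta).
\end{align*}
This proves \eqref{smallinfo}.

By Lemma~\ref{subspace}, $E$ is a subspace, and $E=\RR^m$ if and only if $I(G;\eps_0+G)<\infty$. If this information is finite, then almost every translate of the law of $\eps_0$ is absolutely continuous with respect to the law of $\eps_0+G$, so $\eps_0$ has a density. If $\eps_0$ has a density, then $I(G;\eps_0+G)=h(\eps_0+G)-h(\eps_0)$, and $h(\eps_0+G)$ is finite by \eqref{smallinfo}. This proves the first claim. For the second, note that $I(N;\eps_0+Nv)\ge I(N;\eps^j_0+Nv_j)$, with equality for $v=e_j$ when the coordinates are independent.
\end{proof}

Call a closed subspace $M\subseteq H_m$ \emph{admissible} if $zM\subseteq M$ and $\{a(0):a\in M\}=\RR^m$. The next lemma is the Beurling--Lax theorem \cite{Lax} in the form we need.

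\begin{lemma}\label{beurling}
Let $M$ be admissible. Then $M=[\Theta]$ for an $m\times m$ matrix $\Theta(z)=\sum_k\Theta_kz^k$ that is unitary almost everywhere on the unit circle, and $\Theta_0$ is invertible. Put
\begin{align*}
A(z)=\Theta_0^{-1}\Theta(z)=\Id+\sum_{k\ge1}A_kz^k,\qquad R=\sum_{k\ge1}A_kA_k^T,\qquad\Lambda(M)=\tfrac12\log\det(\Id+R).
\end{align*}
Then the following statements hold:
\begin{enumerate}[(i)]
\item For each row vector $u$, the minimum of $\|a\|^2$ over $a\in M$ with $a(0)=u$ equals $u(\Id+R)u^T$, and it is attained only at $a=uA$.
\item If $M\subseteq M'$ are admissible and $\Lambda(M)=\Lambda(M')$, then $M=M'$.
\item $\Lambda(M)=-\log|\det\Theta_0|$. If $M=[\Phi]$, then $\det\Theta$ is the greatest common inner divisor of the $m\times m$ minors of $\Phi$.
\item If $(\eps_t)$ is i.i.d., centered and square integrable, then $\FF^{A(B)\eps}_\infty=\FF^\eps_\infty$.
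\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0=M\ominus zM$, so that $M=\bigoplus_{k\ge0}z^kM_0$. Computing Fourier coefficients shows that orthonormal elements of $M_0$ are pointwise orthonormal almost everywhere on the circle. Hence $\dim M_0\le m$. Evaluation at $0$ maps $M_0$ onto $\RR^m$, so it is a bijection. We take an orthonormal basis of $M_0$ as the rows of $\Theta$.

If $a\in M$ and $a(0)=u$, then $a-uA$ lies in $zM$, which is orthogonal to $uA$. This proves (i). In the situation of (ii), part (i) gives $R'\le R$, and equality of the determinants gives $R'=R$. Uniqueness of the minimizer then gives $A'=A$, so $M'=M$.

Since $\sum_k\Theta_k\Theta_k^T=\Id$, we have $\Id+R=(\Theta_0^T\Theta_0)^{-1}$, which is the first part of (iii). If $M=[\Phi]$, then $\Phi=\Phi'\Theta$ with the rows of $\Phi'$ in $H_m$, so the inner function $\det\Theta$ divides all the minors of $\Phi$. Conversely, there are polynomial matrices $P_j$ with $P_j\Phi\to\Theta$ entrywise in $H^2$, and hence $\det(P_j\Phi)\to\det\Theta$ in $H^{2/m}$. By the Cauchy--Binet formula, $\det(P_j\Phi)$ is a polynomial combination of the minors. The multiples of an inner function form a closed subspace of $H^{2/m}$, so every common inner divisor of the minors divides $\det\Theta$.

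Finally, $\Theta^*\Theta=\Id$ on the circle gives $\eps_t=\sum_k\Theta_k^T\,\Theta(B)\eps_{t+k}$ in $L^2$, which proves (iv).
\end{proof}

From now on, all i.i.d.\ sequences are obtained by applying fixed functions to the terms of a single i.i.d.\ sequence $(\omega_t)$, and $\BB_t=\FF^\omega_t$. For a process of the form $Y_t=F(\omega_t,\omega_{t-1},\dots)$ we put
\begin{align*}
J(Y)=I(Y_0;\BB_{-1}\mid\FF^Y_{-1}).
\end{align*}
This depends only on the filtration of $Y$. If $Y$ is adapted to the filtration of one of our i.i.d.\ sequences $(\chi_t)$, then $Y_0$ and $\BB_{-1}$ are conditionally independent given $\FF^\chi_{-1}$, so $\BB_{-1}$ may be replaced by $\FF^\chi_{-1}$. Hence the definition agrees with \eqref{Jintro}, and we may add independent coordinates to $\omega_t$ at will. Moreover, $J$ is additive over processes driven by independent sequences.

\begin{lemma}\label{balance}
Let $(\chi_t,V_t)$ be i.i.d., and let $Y_t=F(\chi_t,\chi_{t-1},\dots)$ satisfy $\FF^\chi_0=\FF^\chi_{-1}\vee\sigma(Y_0)$. Suppose that $c=I(V_0;\chi_0\mid\FF^Y_0)$ is finite, and put
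\begin{align*}
\alpha=I(Y_0;\FF^V_{-1}\mid\FF^Y_{-1}),\qquad\beta=I(V_0;\chi_0\mid\FF^Y_0\vee\FF^V_{-1}).
\end{align*}
Then $\alpha\le\beta\le c$ and $J(Y,V)=J(Y)+\beta-\alpha$. If $\FF^Y_\infty=\FF^\chi_\infty$, then $\alpha=\beta$, and hence $J(Y,V)=J(Y)$. Moreover, we always have $c\le I(V_0;\chi_0)$.
\end{lemma}

\begin{proof}
Write $\GG_t=\FF^Y_t$ and $\mathcal E=\FF^\chi_\infty$. Given $\chi_0$, the variable $V_0$ is independent of $\mathcal E$, of $\BB_{-1}$ and of the other $V_t$, jointly. In particular, $c\le I(V_0;\chi_0)$ by \eqref{drop}. By the chain rule,
\begin{align*}
c_k:=I(V_0;\mathcal E\mid\GG_k)=c-I(V_0;\GG_k\mid\GG_0),\qquad 0\le k\le\infty.
\end{align*}
So $c_k$ decreases to $c_\infty$ by (I3), and $c_\infty=0$ if $\GG_\infty=\mathcal E$.

Let $b_\ell=I(V_{[-\ell+1,0]};\mathcal E\mid\GG_0)$. The chain rule, \eqref{drop} and stationarity give $0\le b_\ell\le c_0+\dots+c_{\ell-1}$. They also give
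\begin{align*}
b_{\ell+1}&=I(V_{[-\ell,-1]};\mathcal E\mid\GG_0)+\beta_\ell,&\beta_\ell&:=I(V_0;\chi_0\mid\GG_0,V_{[-\ell,-1]}),\\
b_\ell&=I(V_{[-\ell,-1]};\mathcal E\mid\GG_{-1})=\alpha_\ell+I(V_{[-\ell,-1]};\mathcal E\mid\GG_0),&\alpha_\ell&:=I(V_{[-\ell,-1]};Y_0\mid\GG_{-1}).
\end{align*}
Hence $b_{\ell+1}-b_\ell=\beta_\ell-\alpha_\ell$. By (I3), $\alpha_\ell$ increases to $\alpha$, and $\beta_\ell=c-I(V_0;V_{[-\ell,-1]}\mid\GG_0)$ decreases to $\beta\le c$. Taking Ces\`aro means, we find
\begin{align*}
\beta-\alpha=\lim_{\ell\to\infty}b_\ell/\ell\in[0,c_\infty].
\end{align*}

Finally, let $\rho=I(Y_0;\BB_{-1}\mid\GG_{-1}\vee\FF^V_{-1})$. By the chain rule,
\begin{align*}
J(Y)=\alpha+\rho\qquad\text{and}\qquad J(Y,V)=\rho+I(V_0;\BB_{-1}\mid\GG_0\vee\FF^V_{-1}).
\end{align*}
The last term equals $\beta$, because $\BB_{-1}\vee\GG_0=\BB_{-1}\vee\sigma(\chi_0)$.
\end{proof}

The next lemma is the analytic ingredient. It says that if adding a vector which is smooth at all small scales costs finite information, then so does adding a Gaussian vector.

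\begin{lemma}\label{fisher}
Let $\xi$ and $S$ be square integrable random vectors in $\RR^r$, let $\zeta$ be a random element, let $\HH$ be a $\sigma$-algebra, and let $G$ be standard Gaussian in $\RR^r$. Suppose that $(\xi,\zeta)$, $(S,\HH)$ and $G$ are independent, and that
\begin{align*}
j:=I(\xi+S;S\mid\zeta,\HH)<\infty\qquad\text{and}\qquad\lim_{t\to0}\EE\Big[\big|\EE[G\mid S+\sqrt tG,\HH]\big|^2\Big]=0.
\end{align*}
Then $I(\xi+G;G\mid\zeta)<\infty$.
\end{lemma}

\begin{proof}
Let $\gamma_t$ be the density of $\sqrt tG$, and let $\II(f)=\int|\nabla f|^2/f$ denote Fisher information. If $Y$ is square integrable, independent of $G$ and has law $\nu$, then $f_t=\nu*\gamma_t$ satisfies the standard identities (see, e.g., \cite{Villani})
\begin{gather}
t\,\II(f_t)=\EE\Big[\big|\EE[G\mid Y+\sqrt tG]\big|^2\Big]\le r,\label{score}\\
\frac d{dt}h(f_t)=\frac12\II(f_t),\qquad\frac d{dt}\II(f_t)=-\int f_t\,\|\nabla^2\log f_t\|^2,\label{bruijn}
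\end{gather}
where $\|\cdot\|$ is the Hilbert--Schmidt norm.

We first prove that, with $K=(1+\frac32\sqrt r)^2$,
\begin{align}\label{product}
\II(\nu*\nu'*\gamma_t)\le2K\int_{t/2}^\infty\II(\nu*\gamma_s)\,\II(\nu'*\gamma_s)\,ds.
\end{align}
Let $f=\nu*\gamma_s$, $g=\nu'*\gamma_s$ and $w=f*g$. Since $\partial_k\partial_lw=\partial_kf*\partial_lg$, the Cauchy--Schwarz inequality gives
\begin{align*}
\frac{(\partial_k\partial_lw)^2}{w}\le\frac{(\partial_kf)^2}{f}*\frac{(\partial_lg)^2}{g}.
\end{align*}
Hence $\int\|\nabla^2w\|^2/w\le\II(f)\II(g)$. (In dimension one this is contained in a result of Bobkov \cite{Bobkov}.) Next we integrate by parts as in \cite{LV}. The entries of $\nabla w/w$ and $\nabla^2w/w$ are conditional expectations of polynomials in a Gaussian vector, so they have all moments under $w$. Therefore the integral of $\partial_k((\partial_kw)^3/w^2)$ vanishes, and
\begin{align*}
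\int\frac{(\partial_kw)^4}{w^3}=\frac32\int\frac{(\partial_kw)^2\,\partial_k^2w}{w^2}\le\frac32\bigg(\int\frac{(\partial_kw)^4}{w^3}\bigg)^{1/2}\bigg(\int\frac{(\partial_k^2w)^2}{w}\bigg)^{1/2}.
\end{align*}
It follows that $\int|\nabla w|^4/w^3\le\frac{9r}4\int\|\nabla^2w\|^2/w$. As $\nabla^2\log w=\nabla^2w/w-\nabla w\nabla w^T/w^2$, Minkowski's inequality yields
\begin{align*}
\int w\,\|\nabla^2\log w\|^2\le K\,\II(f)\,\II(g).
\end{align*}
Since $w=\nu*\nu'*\gamma_{2s}$, integrating the second identity in \eqref{bruijn} from $t$ to $\infty$ gives \eqref{product}.

Now put
\begin{align*}
h_1(t)=h(\xi+\sqrt tG\mid\zeta),\qquad h_2(t)=h(\xi+S+\sqrt tG\mid\zeta,\HH).
\end{align*}
Let $i_1(t)$ and $i_2(t)$ be the expected Fisher informations of the same conditional laws, and let $i_S(t)$ be that of $S+\sqrt tG$ given $\HH$. By \eqref{score}, all three are at most $r/t$, and there is $b>0$ such that $t\,i_S(t)\le1/(8K)$ for $t\le b$. Since $\zeta$ and $\HH$ are independent, \eqref{product} gives $i_2(t)\le2K\int_{t/2}^\infty i_1(s)i_S(s)\,ds$. Thus, for $0<a<b$,
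\begin{align*}
\int_a^bi_2(t)\,dt&\le2K\int_{a/2}^\infty i_1(s)\,i_S(s)\min\{2s,b\}\,ds\\
&\le\frac12\int_{a/2}^bi_1(s)\,ds+2Kr^2\le\frac12\int_a^bi_1(s)\,ds+\frac r2\log2+2Kr^2.
\end{align*}
On the other hand, $h_2(t)-h_1(t)=I(\xi+S+\sqrt tG;S\mid\zeta,\HH)\in[0,j]$. So \eqref{bruijn} gives $\int_a^bi_1\le2j+\int_a^bi_2$. Combining the two bounds, we get
\begin{align*}
\int_a^bi_1(s)\,ds\le4j+r\log2+4Kr^2,
\end{align*}
and hence $i_1$ is integrable on $(0,2)$. Finally, if $G'$ is an independent copy of $G$ and $a\le1$, then
\begin{align*}
I(\xi+G+\sqrt aG';G\mid\zeta)=h_1(1+a)-h_1(a)\le\frac12\int_0^2i_1(s)\,ds.
\end{align*}
The lemma follows by letting $a\to0$ and using (I4).
\end{proof}

The next two propositions concern the following setting. The pairs $\chi_t=(\eps_t,U_t)$ are i.i.d., $\eps_0$ is centered and square integrable, and $U_0$ is a random vector. The filter $\Psi$ is square summable, $\Psi_0$ has rank $m$, and $X=\Psi(B)\eps$. We put $\GG_t=\FF^{X,U}_t$ and
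\begin{align*}
W=\{a\in H_m:a(B)\eps_0\text{ is }\GG_0\text{-measurable}\}.
\end{align*}
This subspace is closed and invariant under multiplication by $z$, and it contains the rows of $\Psi$. So it is admissible, and we let $A$ and $R$ be the objects attached to it by Lemma~\ref{beurling}. Since $[\Psi]\subseteq W=[A]$, the process $Y_t=(A(B)\eps_t,U_t)$ generates the filtration $(\GG_t)$. By Lemma~\ref{beurling}(iv), $\GG_\infty=\FF^\chi_\infty$. We have
\begin{align*}
Y_0=(\eps_0+S,U_0),\qquad\text{where}\quad S=\sum_{k\ge1}A_k\eps_{-k},
\end{align*}
and $Y_0$ depends on $\BB_{-1}$ only through $S$. Therefore
\begin{align}\label{JS}
J:=J(X,U)=J(Y)=I(\eps_0+S,U_0;S\mid\GG_{-1}).
\end{align}

\begin{proposition}\label{linearity}
We have $J=\Lambda(W)$. Moreover, $u^T\eps_0$ is $\GG_0$-measurable for every $u$ orthogonal to $E(\eps\mid U)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the upper bound.} Let $(N_t)$ be an independent i.i.d.\ sequence of standard Gaussian vectors in $\RR^m$, and let $V_t=\eps_t+\eta N_t$ with $\eta>0$. Then $I(V_0;\chi_0)<\infty$, so Lemma~\ref{balance} gives $\alpha=\beta$.

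Clearly $\alpha\le J$. By (I4),
\begin{align*}
\liminf_{\eta\to0}\alpha\ge I(Y_0;\eps_{[-\ell,-1]}\mid\GG_{-1})
\end{align*}
for each $\ell$, and the right-hand side increases to $J$ by (I3) and \eqref{JS}. Thus $\alpha\to J$ as $\eta\to0$.

To compute $\beta$, put $\HH_\eta=\GG_0\vee\FF^V_{-1}$ and $G=\sum_{k\ge1}A_kN_{-k}$. The vector $G$ is Gaussian with covariance $R$. Both $\eps_0+S$ and $S+\eta G=\sum_{k\ge1}A_kV_{-k}$ are $\HH_\eta$-measurable, and
\begin{align*}
V_0=(\eps_0+S)-(S+\eta G)+\eta(G+N_0).
\end{align*}
Since $N_0$ is independent of $(\chi_0,\HH_\eta)$, it follows that
\begin{align*}
\beta=h(G+N_0\mid\HH_\eta)-h(N_0)=\Lambda(W)-I(G+N_0;\HH_\eta).
\end{align*}
We conclude that
\begin{align}\label{ruelle}
J=\Lambda(W)-\lim_{\eta\to0}I(G+N_0;\HH_\eta).
\end{align}
In particular, $J\le\Lambda(W)<\infty$.

\emph{Step 2: sums of independent copies.} Let $(\chi^i_t)$, $i=0,1,2,\dots$, be independent copies of $(\chi_t)$, with corresponding $Y^i$, $S^i$ and $\GG^i_t$. Fix $k\ge1$, and put
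\begin{align*}
D_t=\eps^0_t-\eps^1_t-\dots-\eps^k_t,\qquad\bar\GG_t=\GG^0_t\vee\dots\vee\GG^k_t.
\end{align*}
We claim that, for every $k$,
\begin{align}\label{copies}
I(\bar\GG_0;\FF^D_{-1}\mid\bar\GG_{-1})=J.
\end{align}

We apply Lemma~\ref{balance} to the process $\mathbf Y=(Y^1,\dots,Y^k)$, the noise $(\chi^1,\dots,\chi^k)$ and $V_t=(D_t,U^0_t)$. To do so we must check that $c$ is finite. Given $\FF^{\mathbf Y}_0$, the variables $U^1_0,\dots,U^k_0$ are known and $\eps^1_0,\dots,\eps^k_0$ are independent. Hence, by the chain rule,
\begin{align*}
c&\le\sum_{i=1}^kI\big(V_0;\eps^i_0\,\big|\,\FF^{\mathbf Y}_0,\ \eps^l_0\text{ for }1\le l\le k,\ l\ne i\big)=\sum_{i=1}^kI(\eps^0_0-\eps^i_0,U^0_0;\eps^i_0\mid\GG^i_0)\\
&=\sum_{i=1}^kI(\eps^0_0+S^i,U^0_0;S^i\mid\GG^i_0)\le\sum_{i=1}^kI(\eps^0_0+S^i,U^0_0;S^i\mid\GG^i_{-1})=kJ.
\end{align*}
In the second line we used that $\eps^i_0+S^i$ is $\GG^i_0$-measurable, then \eqref{drop} with $\zeta'=Y^i_0$, and finally \eqref{JS}. So the lemma applies and gives $J(\mathbf Y,V)=J(\mathbf Y)=kJ$.

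Since $A(B)D=A(B)\eps^0-\sum_{i=1}^kA(B)\eps^i$ and $A(0)=\Id$, we have
\begin{align*}
\FF^{\mathbf Y,V}_t=\bar\GG_t\vee\FF^D_t=\bar\GG_t\vee\FF^D_{t-1}.
\end{align*}
Thus $J(\mathbf Y,V)=I(\bar\GG_0;\BB_{-1}\mid\bar\GG_{-1}\vee\FF^D_{-1})$. The chain rule now gives
\begin{align*}
(k+1)J=I(\bar\GG_0;\BB_{-1}\mid\bar\GG_{-1})=I(\bar\GG_0;\FF^D_{-1}\mid\bar\GG_{-1})+kJ,
\end{align*}
which is \eqref{copies} because $J$ is finite.

\emph{Step 3: the lower bound.} The quadratic form
\begin{align*}
\kappa(a)=\EE[\Var(a(B)\eps_0\mid\GG_0)],\qquad a\in H_m,
\end{align*}
is continuous and non-negative, and its null space is $W$. For $0\le i\le\ell$, let $\Gamma_{i,\ell}$ be the expected conditional covariance matrix of $(\eps_{-i},\dots,\eps_{-\ell})$ given $\GG_0$. It is the matrix of $\kappa$ on the polynomials with terms of degrees $i,\dots,\ell$.

Fix $\ell\ge1$ and $\tau>0$, and put
\begin{align*}
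\xi_k=\sqrt{\tau/(k+1)}\,(D_{-1},\dots,D_{-\ell}).
\end{align*}
Let $N'$ be an independent standard Gaussian vector in $\RR^{m\ell}$. By \eqref{copies},
\begin{align}\label{twoentropies}
J\ge I(\bar\GG_0;\xi_k+N'\mid\bar\GG_{-1})=h(\xi_k+N'\mid\bar\GG_{-1})-h(\xi_k+N'\mid\bar\GG_0).
\end{align}
The expected conditional covariance of $\xi_k$ given $\bar\GG_0$ is $\tau\Gamma_{1,\ell}$. Gaussian laws maximize entropy for a given covariance, and $\log\det$ is concave, so
\begin{align*}
h(\xi_k+N'\mid\bar\GG_0)-h(N')\le\tfrac12\log\det(\Id+\tau\Gamma_{1,\ell}).
\end{align*}

Given $\bar\GG_{-1}$, the vectors $(\eps^i_{-1},\dots,\eps^i_{-\ell})$ are independent. Their centered conditional laws $\nu_i$ are i.i.d.\ random measures with expected covariance $\Gamma_{0,\ell-1}$. Apply the strong law of large numbers to the covariances of the $\nu_i$, and to $\int_{|x|>b}|x|^2\,\nu_i(dx)$ for each integer $b$. This shows that Lindeberg's condition holds almost surely. Hence the centered conditional law of $\xi_k$ converges weakly, almost surely, to the Gaussian law with covariance $\tau\Gamma_{0,\ell-1}$. By (I4) and Fatou's lemma,
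\begin{align*}
\liminf_{k\to\infty}h(\xi_k+N'\mid\bar\GG_{-1})-h(N')=\liminf_{k\to\infty}I(\xi_k;\xi_k+N'\mid\bar\GG_{-1})\ge\tfrac12\log\det(\Id+\tau\Gamma_{0,\ell-1}).
\end{align*}
With $\Delta_\ell=\log\det(\Id+\tau\Gamma_{0,\ell})$, inequality \eqref{twoentropies} therefore gives
\begin{align}\label{determinants}
\Delta_{\ell-1}-\log\det(\Id+\tau\Gamma_{1,\ell})\le2J.
\end{align}

Define the symmetric $m\times m$ matrix $C_\tau$ by
\begin{align*}
uC_\tau u^T=\min\{\|a\|^2+\tau\kappa(a):a\in H_m,\ a(0)=u\}.
\end{align*}
The Schur complement of $\Id+\tau\Gamma_{1,\ell}$ in $\Id+\tau\Gamma_{0,\ell}$ is given by the same minimum, taken over polynomials of degree at most $\ell$. So it dominates $C_\tau$, and \eqref{determinants} yields
\begin{align*}
\log\det C_\tau\le\Delta_\ell-\log\det(\Id+\tau\Gamma_{1,\ell})\le\Delta_\ell-\Delta_{\ell-1}+2J.
\end{align*}
Since $\GG_\infty=\FF^\chi_\infty$, martingale convergence gives
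\begin{align*}
0\le\Delta_\ell\le\tau\tr\Gamma_{0,\ell}=\tau\sum_{i=0}^\ell\EE\Big[\big|\eps_0-\EE[\eps_0\mid\GG_i]\big|^2\Big]=o(\ell).
\end{align*}
Averaging over $\ell$, we obtain $\log\det C_\tau\le2J$.

It remains to let $\tau\to\infty$. Taking $a=uA$ shows that $C_\tau\le\Id+R$. So for fixed $u$ the minimizers $a_\tau$ are bounded, and $\kappa(a_\tau)\to0$. Any weak limit point $a$ satisfies $a(0)=u$ and $\kappa(a)=0$, so that $a\in W$. By weak lower semicontinuity of the norm and Lemma~\ref{beurling}(i), $C_\tau$ increases to $\Id+R$. Hence $\Lambda(W)\le J$, and together with Step 1 this gives $J=\Lambda(W)$.

\emph{Step 4: finite entropy on the range of $R$.} By \eqref{ruelle} we now know that $I(G+N_0;\HH_\eta)\to0$ as $\eta\to0$. The relative entropy of a law with mean $b$ with respect to the centered Gaussian law with covariance $C$ is at least $\frac12b^TC^{-1}b$. Also, $\EE[N_0\mid\HH_\eta]=0$, and $\HH_\eta$ contains $\GG_{-1}\vee\sigma(S+\eta G)$. Therefore
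\begin{align}\label{smooth}
\EE\Big[\big|\EE[G\mid S+\eta G,\GG_{-1}]\big|^2\Big]\le\EE\Big[\big|\EE[G+N_0\mid\HH_\eta]\big|^2\Big]\longrightarrow0.
\end{align}

Let $F$ be the range of $R$. It contains the range of each $A_k$, $k\ge1$, so $S$ and $G$ take values in $F$. We claim that $F\subseteq E(\eps\mid U)$, and we may assume that $r=\dim F\ge1$. Choose linear coordinates in which $F=\RR^r\times\{0\}$ and $G$ is standard Gaussian on $F$. Let $\xi$ consist of the first $r$ coordinates of $\eps_0$, and let $\zeta$ consist of the remaining ones together with $U_0$. By \eqref{JS},
\begin{align*}
I(\xi+S;S\mid\zeta,\GG_{-1})=J<\infty.
\end{align*}
In view of \eqref{smooth}, Lemma~\ref{fisher} applies with $\HH=\GG_{-1}$ and shows that
\begin{align*}
I(G;\eps_0+G\mid U_0)=I(G;\xi+G\mid\zeta)<\infty.
\end{align*}
The claim follows from Lemma~\ref{subspace}. Consequently, if $u$ is orthogonal to $E(\eps\mid U)$, then $u^TS=0$, and $u^T\eps_0=u^T(\eps_0+S)$ is $\GG_0$-measurable.
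\end{proof}

\begin{proposition}\label{core}
Define $T$ and $\vartheta$ as in Section~\ref{results}, with $E=E(\eps\mid U)$. Then
\begin{align*}
W=\{a\in H_m:aT\in[\Psi T]\}\qquad\text{and}\qquad J(X,U)=-\log|\vartheta(0)|.
\end{align*}
\end{proposition}

\begin{proof}
Let $M=\{a\in H_m:aT\in[\Psi T]\}$. This is the smallest closed subspace that is invariant under multiplication by $z$ and contains the rows of $\Psi$ and the constants $u^T$, $u\in E^\perp$. It is admissible, and $M\subseteq W$ by Proposition~\ref{linearity}. In an orthonormal basis adapted to $E\oplus E^\perp$, the matrix $\Theta$ of $M$ may be taken block diagonal, with one block belonging to $[\Psi T]$ and the other equal to the identity. So $\Lambda(M)=-\log|\vartheta(0)|$ by Lemma~\ref{beurling}(iii).

Let $\Pi=TT^T$ be the orthogonal projection onto $E$, and let $(Z_t)$ be an independent i.i.d.\ sequence of centered Gaussian vectors with covariance $\Pi$. Put $\tilde X=\Psi(B)Z$ and $V=\eps+Z$. Since $X+\tilde X=\Psi(B)V$, the processes $(X,U,V)$ and $(\tilde X,U,V)$ generate the same filtration.

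We apply Lemma~\ref{balance} twice. The hypothesis $\FF^Y_\infty=\FF^\chi_\infty$ holds both times, as noted before \eqref{JS}. First we take the process $(X,U)$ with the additional observations $V$. The vector $(\Id-\Pi)V_0=(\Id-\Pi)\eps_0$ is $\GG_0$-measurable by Proposition~\ref{linearity}, so
\begin{align*}
I(V_0;\chi_0\mid\GG_0)=I(\Pi V_0;\chi_0\mid\GG_0)\le I(\Pi V_0;\chi_0)<\infty.
\end{align*}
Next we take the process $\tilde X$, with noise $Z$ and the additional observations $(U,V)$. Here
\begin{align*}
I(U_0,V_0;Z_0)=I(\eps_0+Z_0;Z_0\mid U_0)<\infty
\end{align*}
by Lemma~\ref{subspace}. The two applications give
\begin{align*}
J(X,U)=J(X,U,V)=J(\tilde X,U,V)=J(\tilde X).
\end{align*}

By Gaussianity, $a(B)Z_0$ is $\FF^{\tilde X}_0$-measurable if and only if it lies in the closed linear span of the coordinates of $\tilde X_s$, $s\le0$. This happens if and only if $a\in M$. Proposition~\ref{linearity}, applied to $(X,U)$ and to $\tilde X$, now shows that
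\begin{align*}
\Lambda(W)=J(X,U)=J(\tilde X)=\Lambda(M).
\end{align*}
Hence $W=M$ by Lemma~\ref{beurling}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
This is Proposition~\ref{core} with constant $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(Z_t)$ be an independent i.i.d.\ sequence of centered Gaussian vectors with covariance $\eta^2\Id$, and put $U_t=\eps_t+Z_t$. By \eqref{smallinfo}, $c_\eta=I(U_0;\eps_0)$ is finite and tends to zero as $\eta\to\infty$. Lemma~\ref{balance} gives
\begin{align}\label{sandwich}
J(X)\le J(X,U)\le J(X)+c_\eta.
\end{align}

We now regard $Z$ as the noise and $U$ as side information. Since $X+\Psi(B)Z=\Psi(B)U$, the processes $(X,U)$ and $(\Psi(B)Z,U)$ generate the same filtration. For $v\in\RR^m$ and an independent standard normal $N$,
\begin{align*}
I(N;Z_0+Nv\mid U_0)=I(N;\eps_0-Nv,U_0)=I(N;\eps_0-Nv)+I(N;U_0\mid\eps_0-Nv).
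\end{align*}
The last term is at most $I(N,\eps_0;U_0)=c_\eta$. Hence $E(Z\mid U)$ is the subspace $E$ in \eqref{defE}. Proposition~\ref{core} therefore gives $J(X,U)=-\log|\vartheta(0)|$ for every $\eta$. Letting $\eta\to\infty$ in \eqref{sandwich} proves \eqref{formula}. In particular, (iii) is equivalent to $J(X)=0$.

Put $S'=\sum_{k\ge1}\Psi_k\eps_{-k}$, so that $X_0=\Psi_0\eps_0+S'$. By stationarity, (ii) says that $S'$ is $\FF^X_{-1}$-measurable. This follows from (i), and it implies (i) because $\Psi_0$ is injective. By (I1), $J(X)=0$ if and only if the conditional law of $X_0$ given $\FF^\eps_{-1}$ is $\FF^X_{-1}$-measurable. This conditional law is the law of $\Psi_0\eps_0$ translated by $S'$, and the vector of its coordinatewise lower medians is $S'$ plus a constant. So $J(X)=0$ is equivalent to (ii).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{univariate}, \ref{prediction} and \ref{ARMA}]
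Let $m=n=1$. By Proposition~\ref{propE}, $\vartheta=1$ if $h(\eps_0)=-\infty$. Otherwise $\vartheta$ is the inner factor of $\Psi$, and the outer factor has modulus $\exp\{(2\pi)^{-1}\int_{-\pi}^\pi\log|\Psi(e^{iy})|\,dy\}$ at the origin. This proves Corollary~\ref{univariate}.

Corollary~\ref{prediction} follows from the identity
\begin{align*}
\EE[\Cov(X_0\mid\FF^X_{-1})]=\Psi_0\Sigma\Psi_0^T+\EE[\Cov(S'\mid\FF^X_{-1})]
\end{align*}
and the equivalence of (i)--(iii) in Theorem~\ref{main}.

In Corollary~\ref{ARMA}, the coefficients of $\Psi=P^{-1}Q$ decay exponentially, so (A) holds. The minors of $\Psi T$ are rational, so $\vartheta$ is a finite Blaschke product. Its zeros are the points of the open disc at which $\Psi(z)T$, or equivalently $Q(z)T$, fails to be injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{MCARMA}]
Let $r=p-q-1$. Since $P(z)^{-1}Q(z)=z^{-r-1}\Id+O(|z|^{-r-2})$ as $|z|\to\infty$, we have $g^{(k)}(0+)=0$ for $k<r$ and $g^{(r)}(0+)=\Id$. By the stochastic Fubini theorem, $X$ has a c\`adl\`ag right derivative of order $r$, and
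\begin{align*}
dX^{(r)}_t=dL_t+\bigg(\int_{-\infty}^tg^{(r+1)}(t-u)\,dL_u\bigg)dt.
\end{align*}
So $X^{(r)}$ has the same jumps as $L$. By the L\'evy--It\^o decomposition, the increments of $L^d$ before time $t$ are $\FF^X_t$-measurable. Hence
\begin{align*}
\FF^X_t=\sigma(L^d_t-L^d_s:s\le t)\vee\FF^{X^c}_t.
\end{align*}
As $L^c$ and $L^d$ are independent, this proves the prediction formula. It also shows that $X$ generates the filtration of the increments of $L$ if and only if $X^c$ generates that of the increments of $L^c$.

Let the $d$ columns of $T$ be a basis of $E_c$. By Gaussianity, the last condition says that the right translates of the rows of $gT$ span a dense subspace of $L^2([0,\infty);\RR^d)$. By Lax's theorem \cite{Lax}, which is the half-plane form of Lemma~\ref{beurling}, this holds if and only if the $d\times d$ minors of $P^{-1}QT$ have no non-constant common inner divisor in the right half-plane. These minors are rational, so the condition is that $Q(z)T$ be injective for $\Real z>0$.
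\end{proof}

\end{document}
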